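\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{~--}{ }{}
\newtheoremstyle{comment}{}{}{}{}{\scshape}{~--}{ }{}
\theoremstyle{statement}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{comment}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hl}{\mathrm{H}^2_{\ell}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
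\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Solvability of lazy cohomology]{Solvability of the cohomology\\ of invariant Drinfeld twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the second lazy cohomology group of a weakly group-theoretical fusion category is solvable, and that its Fitting length is at most~$11$, whatever the category. This applies to the classes of invariant Drinfeld twists on the algebra of an arbitrary finite group, and to every known semisimple Hopf algebra in characteristic zero. For a general fusion category we show that non-abelian composition factors can only come from a weakly anisotropic reduction of the Drinfeld centre. The result extends to all ground fields of characteristic zero and, with the bound~$12$, to finite-dimensional Hopf algebras whose coradical is a weakly group-theoretical Hopf subalgebra. A group of order~$600$ shows that lazy cohomology need not be nilpotent.
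\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the following question: which groups can occur as the second lazy cohomology group~$\Hl(H)$ of a finite-dimensional Hopf algebra~$H$?

The group $\Hl(H)$, due to Schauenburg~\cite{Sc2} and studied by Bichon and Carnovale~\cite{BC}, generalizes the Schur multiplier. Guillot and Kassel~\cite{GK} examined the case where $H$ is the algebra of functions on a finite group~$G$. It is then the group~$\Hl(G)$ of classes of invariant Drinfeld twists on~$k[G]$. They showed that it contains the group $\Out_c(G)$ of class-preserving outer automorphisms, and concluded that it is not always abelian. They also embedded the set of cosets of this subgroup in a set of alternating forms attached to the abelian normal subgroups of~$G$; see also Davydov~\cite{Da1}. For connected compact groups and connected algebraic groups, the analogous group was later shown to be abelian by Neshveyev and Tuset~\cite{NT} and by Etingof and Gelaki~\cite{EG}.

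Lazy cohomology depends only on a tensor category. For a fusion category~$\cC$ it is the group $\Hl(\cC)$ of tensor autoequivalences that fix every simple object. Davydov~\cite{Da2} called these autoequivalences \emph{soft} and studied them for Drinfeld doubles of finite groups. They also appear as symmetries of topological orders that permute no anyons~\cite{KB}. Without the requirement that simple objects be fixed there is no restriction at all, since every finite group is of the form $\Out(G)$ (see~\cite{Sam}). To our knowledge it was not known whether a non-abelian simple group can occur inside a lazy cohomology group of the above kinds.

Our main result rules this out, and it also rules out solvable groups of large Fitting length. We prove that \emph{if $\cC$ is a weakly group-theoretical fusion category, then $\Hl(\cC)$ is solvable of Fitting length at most~$11$} (Theorem~\ref{main}). In particular this holds for $\Hl(G)$, with no condition on the finite group~$G$ or on the parity of its order. It also holds for twisted Drinfeld doubles, for abelian extensions, and for all semisimple Hopf algebras of dimension~$p^aq^b$. No semisimple Hopf algebra in characteristic zero is known that is not weakly group-theoretical; whether one exists was asked in~\cite{ENO2}.

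For an arbitrary fusion category we obtain a reduction rather than solvability. The group $\Hl(\cC)$ has a normal series with three factors. The top one is solvable, the bottom one is nilpotent, and the middle one is made of symmetries of a weakly anisotropic braided category.

The proof attaches to $\cC$ a finite group~$\Gamma$, a subgroup~$L$ and a finite $\Gamma$-module. We show that a soft autoequivalence acts on these data so as to preserve the conjugacy classes of~$L$ and the double cosets of $L$ in~$\Gamma$. We then bound the Fitting length of any group of automorphisms with these properties. The classification of finite simple groups is used only through the fact that $\Out(S)$ has derived length at most~$3$ when $S$ is simple.

One of the ingredients is a bound for $\Out_c(L)$. The solvability of this group was stated by Sah~\cite{Sah}, but according to~\cite{KO} his proof contains a gap, noticed by Murai. We therefore prove what we need from scratch. We keep Sah's induction on a minimal normal subgroup, and we use a reduction of first cohomology to almost simple groups that goes back to Aschbacher and Scott~\cite{AS}.

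Section~\ref{sec-def} collects definitions. Section~\ref{sec-groups} is purely group-theoretical. In Section~\ref{sec-cat} we pass from fusion categories to groups, and in Section~\ref{sec-main} we prove the main theorem. Section~\ref{sec-hopf} deals with non-semisimple Hopf algebras and arbitrary ground fields. An example is worked out in Section~\ref{sec-ex}.

\subsection*{Convention}
The ground field $k$ has characteristic zero. It is algebraically closed except in Section~\ref{sec-hopf}. Our reference for tensor categories is~\cite{EGNO}, and dimensions are Frobenius--Perron dimensions. The derived series of a group $X$ is written $X \supset X^{(1)} \supset X^{(2)} \supset \cdots$.

\section{Lazy cohomology}\label{sec-def}

\subsection{Invariant twists as autoequivalences}

For a tensor category $\cC$, let $\Aut^{\otimes}(\cC)$ be the group of isomorphism classes of its tensor autoequivalences. We write $\Hl(\cC)$ for the subgroup formed by those that are isomorphic to the identity as linear functors. If $\cC$ is a fusion category, then $\Aut^{\otimes}(\cC)$ is finite~\cite{ENO1}, and $\Hl(\cC)$ is the kernel of its action on the set $\Irr(\cC)$ of classes of simple objects.

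Let $H$ be a finite-dimensional Hopf algebra. The tensor structures on the identity functor of $\Rep(H^*)$ are the invariant twists on~$H^*$, or equivalently the lazy two-cocycles on~$H$; see~\cite[Sect.~1]{GK} and~\cite[Sect.~2]{EG}. They form a group $Z^2_\ell(H)$. Its quotient by the central subgroup of coboundaries is
\[
\Hl(H) \cong \Hl(\Rep(H^*)).
\]
In particular $\Hl(G) \cong \Hl(\Rep G)$ for a finite group~$G$.

\subsection{Weakly group-theoretical categories}

A fusion category is \emph{nilpotent} if it is obtained from the category of vector spaces by successive extensions graded by finite groups. It is \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one. Such a category has integer dimension. The class is closed under Morita equivalence, Drinfeld centres, fusion subcategories, and component categories of quotients~\cite[Prop.~4.1]{ENO2}. A semisimple Hopf algebra is called weakly group-theoretical if its category of modules, or equivalently of comodules, is so.

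A braided fusion category is \emph{Tannakian} if it is equivalent to some $\Rep \Gamma$ with the usual symmetry. We shall use the following theorem of Natale \cite[Th.~3.1]{Na}.

\begin{thm}\label{natale}
A weakly group-theoretical braided fusion category whose objects all have integer dimension is pointed or contains a non-trivial Tannakian subcategory.
\end{thm}

\subsection{Fitting length}

For a group $X$, let $h(X)$ be the smallest length of a subnormal series with nilpotent factors. It is finite exactly when $X$ is solvable, and for finite $X$ it is the usual Fitting length. It does not increase on passing to subgroups or quotients, and $h(X)\le h(N)+h(X/N)$ for a normal subgroup~$N$. If $N$ is central and $h(X/N)\le n$ with $n\ge1$, then $h(X)\le n$.

Two facts from group theory are needed.

\smallskip
(S) If $S$ is a finite non-abelian simple group, then $\Out(S)^{(3)}=1$. This follows from the classification; see \cite[Th.~2.5.12]{GLS} for the groups of Lie type.

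\smallskip
(H) A group of automorphisms that preserves a finite subnormal series and acts trivially on its factors is nilpotent. This is a theorem of P.~Hall~\cite{Ha}.

\section{Automorphism groups}\label{sec-groups}

All groups in this section are finite.

\subsection{Class-preserving automorphisms}

Let $L$ be a group, $\cA$ the group of automorphisms of $L$ that preserve each conjugacy class, and $\Out_c(L)=\cA/\Inn(L)$. Note that $\cA$ preserves every normal subgroup of~$L$.

\begin{lem}\label{commuting}
Let a group act on a finite-dimensional $\F_p$-vector space~$W$, and let $U,U'$ be subgroups that commute with each other. Suppose that $W$ is a semisimple $U'$-module and $W^{U'}=0$. Then every one-cocycle with values in $W$ restricts to a coboundary on~$U$.
\end{lem}

\begin{proof}
The image of $\F_p[U']$ in $\End(W)$ is a product of simple algebras, and the augmentation ideal has non-zero image in each of them. Hence some element $\sum_{t\in U'}c_t(t-1)$ acts as the identity. A cocycle $f$ satisfies $(t-1)f(s)=(s-1)f(t)$ for $s\in U$ and $t\in U'$. Therefore $f(s)=(s-1)\sum_t c_tf(t)$.
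\end{proof}

\begin{lem}\label{H1}
Let $M$ be an abelian minimal normal subgroup of~$L$. Then $H^1(L,M)$ has an $\cA$-stable subgroup such that $\cA^{(4)}$ acts trivially on this subgroup and on the quotient.
\end{lem}

\begin{proof}
The group $M$ is a simple $\F_p[L]$-module for some prime~$p$. Put $C=C_L(M)$ and $\bar L=L/C$. The sequence
\[
0\longrightarrow H^1(\bar L,M)\longrightarrow H^1(L,M)\longrightarrow \Hom_L(C,M)
\]
is exact and $\cA$-equivariant. We treat its two ends separately.

The group $\cA$ acts on the finite field $F=\End_L(M)$ by field automorphisms, so $\cA^{(1)}$ acts $F$-linearly on $\Hom_L(C,M)$. A non-zero element $f$ of this space is surjective, and its kernel is normal in~$L$. For $\alpha\in\cA$ the map $\alpha f\alpha^{-1}$ has the same kernel, so it lies in~$F^\times f$. Thus every $F$-line is stable, and $\cA^{(2)}$ acts trivially on $\Hom_L(C,M)$.

Now suppose that $H^1(\bar L,M)\ne0$, and let $N$ be a minimal normal subgroup of~$\bar L$. Since $M$ is simple and faithful, $M^N=0$, so that $H^1(\bar L,M)$ embeds in $H^1(N,M)$. If $N$ were abelian, its order would be prime to~$p$ and the latter group would vanish. Hence $N=S_1\times\dots\times S_n$, where the $S_i$ are non-abelian simple groups permuted transitively by~$L$.

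By Clifford's theorem $M$ is a semisimple $N$-module. Write $M=\bigoplus_J M_J$, where $M_J$ is the sum of the simple $N$-submodules on which exactly the $S_j$ with $j\in J$ act non-trivially. The group $L$ permutes the non-zero $M_J$ transitively. If $J$ contains two indices $i\ne j$, then the restriction $H^1(N,M_J)\to H^1(S_i,M_J)$ is injective because $M_J^{S_i}=0$, and it is zero by Lemma~\ref{commuting} with $U'=S_j$. So the sets $J$ that occur are singletons.

It follows that $M$ is induced from the simple module $M_1=M_{\{1\}}$ of the normalizer $L_1$ of $S_1$ in~$\bar L$. Shapiro's lemma and restriction give
\begin{equation}\label{shapiro}
H^1(\bar L,M)\cong H^1(L_1,M_1)\hookrightarrow H^1(S_1,M_1).
\end{equation}
The centralizer $C_1$ of $S_1$ in $\bar L$ is normal in~$L_1$. If it acted non-trivially on $M_1$, then Clifford's theorem and Lemma~\ref{commuting} would show that the embedding~\eqref{shapiro} is zero. So $C_1$ acts trivially on~$M_1$.

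Let $\cA_1$ be the stabilizer of $S_1$ in~$\cA$, and $\cA_2$ the subgroup acting trivially on~$S_1$. The maps~\eqref{shapiro} are $\cA_1$-equivariant. We have $\cA=\Inn(L)\cA_1$ by transitivity, and $\cA_1^{(3)}\subset\Inn(L)\cA_2$ by~(S). Inner automorphisms act trivially on $H^1(\bar L,M)$, so it remains to see that $\cA_2$ acts on it through an abelian group.

If $\alpha\in\cA_2$ and $g\in L_1$, then $g$ and $\alpha(g)$ induce the same automorphism of~$S_1$, whence $\alpha(g)\in gC_1$. Thus $\alpha$ acts on $M_1$ as an element of the finite field $\End_{L_1}(M_1)$. It acts on $H^1(S_1,M_1)$ as multiplication by this element, which completes the proof.
\end{proof}

\begin{prop}\label{outc}
The group $\Out_c(L)^{(4)}$ is nilpotent. Hence $h(\Out_c(L))\le5$.
\end{prop}

\begin{proof}
We use induction on the order of~$L$. Let $M$ be a minimal normal subgroup, and let $Y\subset\cA$ be the subgroup acting trivially on~$L/M$. Its image $\bar Y$ in $\Out_c(L)$ is the kernel of $\Out_c(L)\to\Out_c(L/M)$. It suffices to find an $\cA$-stable series in $\bar Y$ whose factors are centralized by~$\cA^{(4)}$. Indeed, $\bar Y\cap\Out_c(L)^{(4)}$ then lies in the hypercentre of $\Out_c(L)^{(4)}$, and the quotient is nilpotent by induction.

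\emph{Suppose that $M$ is abelian.} Restriction to $M$ maps $Y$ to the multiplicative group of the field $\End_L(M)$, which is centralized by~$\cA^{(1)}$. The kernel embeds equivariantly in $Z^1(L,M)$ by $y\mapsto(g\mapsto y(g)g^{-1})$. Coboundaries correspond to conjugations by elements of~$M$. So the image of this kernel in $\bar Y$ is a subquotient of $H^1(L,M)$, and Lemma~\ref{H1} applies.

\emph{Suppose that $M=S_1\times\dots\times S_n$ with the $S_i$ non-abelian simple.} The group $\cA$ acts on the set of indices, and $L$ acts transitively on it. The group $Y$ acts faithfully on~$M$: if $y\in Y$ is trivial on~$M$, then $g^{-1}y(g)\in M\cap C_L(M)=1$ for all~$g$. We may thus write $\Inn(M)\subset Y\subset\Aut(M)$. By the definition of $Y$, the group $L$ centralizes $Y/\Inn(M)$. In particular the actions of $Y$ and $L$ on the indices commute. Let $Y_0\subset Y$ be the subgroup fixing all indices.

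Let $\alpha\in\cA$ and let $i,j$ be indices. We claim that some $\ell\in L$ satisfies $\ell i=\alpha i$ and $\ell j=\alpha j$. For $i=j$ this is transitivity. For $i\ne j$, choose non-trivial elements $v_i\in S_i$ and $v_j\in S_j$ of different orders, and take $\ell$ conjugating $v_iv_j$ to $\alpha(v_iv_j)$. Applying the claim to $j=yi$, where $y\in Y$, we find
\[
\alpha yi=\ell yi=y\ell i=y\alpha i.
\]
Hence $\cA$ centralizes $Y/Y_0$.

Finally, $Y_0/\Inn(M)$ is a subgroup of $\prod_i\Out(S_i)$ fixed pointwise by~$L$. By transitivity it projects injectively to $\Out(S_1)$. This projection is equivariant for the stabilizer $\cA_1$ of~$S_1$, and $\cA=\Inn(L)\cA_1$. By~(S), the group $\cA^{(3)}$ centralizes $Y_0/\Inn(M)$.
\end{proof}

\subsection{Automorphisms preserving double cosets}\label{sub-double}

Let $\Gamma$ be a group, $L$ a subgroup, and $A$ a finite $\Gamma$-module. Let $P$ be a group of automorphisms of $A\rtimes\Gamma$ that preserves $A$, $\Gamma$ and~$L$, and that contains the group $\iota(L)$ of conjugations by elements of~$L$. Consider the following conditions.

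\smallskip
(P1) $P$ preserves every conjugacy class of $L$.

(P2) $P$ preserves every double coset $LgL$ in $\Gamma$.

(P3) There is a $P$-stable subgroup $\Lambda\subset A$ such that $P$ preserves every $L$-submodule of $\Lambda$ and of $A/\Lambda$.

\begin{prop}\label{double}
Under these conditions, $h(P/\iota(L))\le10$.
\end{prop}

\begin{proof}
Let $Q\subset P$ be the subgroup fixing $L$ pointwise. It commutes with~$\iota(L)$. By (P1) there is a homomorphism $P/\iota(L)\to\Out_c(L)$, and its kernel is a quotient of~$Q$. In view of Proposition~\ref{outc}, it is enough to prove $h(Q)\le5$.

Put $N=[[Q^{(4)},Q],Q]$. The group $Q^{(3)}/N$ is nilpotent, so $h(Q/N)\le4$. We shall show that $N$ is nilpotent by means of~(H). The required subnormal series of $A\rtimes\Gamma$ is obtained by refining $0\subset\Lambda\subset A$, followed by a maximal chain of $Q$-stable normal subgroups of~$\Gamma$.

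Let $V=\Gamma_2/\Gamma_1$ be a factor of this chain, and $V_0$ the image of $L\cap\Gamma_2$ in~$V$. The group $Q$ fixes $V_0$ pointwise. For $\pi\in Q$ and $g\in\Gamma_2$, condition (P2) gives $\pi(g)=(\ell g\ell^{-1})\ell'$ with $\ell,\ell'\in L$, and necessarily $\ell'\in\Gamma_2$. So for all $\pi\in Q$ and $v\in V$,
\begin{equation}\label{local}
\pi(v)\in\ell(v)\,V_0\quad\text{for some }\ell\in L.
\end{equation}

\emph{Abelian factors.} If $V$ is abelian, \eqref{local} shows that $Q$ preserves every $L$-submodule of~$V/V_0$. The same holds for $\Lambda$ and $A/\Lambda$ by~(P3). On each $L$-composition factor of these modules, $Q$ acts by $L$-module automorphisms, hence through the multiplicative group of a finite field. Therefore $Q^{(1)}$, and with it~$N$, acts trivially on these composition factors.

\emph{Non-abelian factors.} Now let $V=S_1\times\dots\times S_n$ with the $S_i$ non-abelian simple. We first show that $Q^{(1)}$ fixes every index. The support of an element of $V$ is the set of indices where it has a non-trivial component. The support of an element of $V_0$ is a union of $Q$-orbits.

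Let $O$ be a $Q$-orbit of indices. We may assume $|O|\ge3$. Take $i\in O$, $\pi\in Q$ and $1\ne v\in S_i$, and let $\ell$ be as in~\eqref{local}. The support of $\ell(v)^{-1}\pi(v)\in V_0$ has at most two elements, so it does not meet~$O$. As $\pi i\in O$, this forces $\ell i=\pi i$. Since $\ell$ commutes with $Q$, every element of $Q$ fixing $i$ also fixes~$\pi i$. Thus $Q$ induces a regular permutation group on~$O$. This group is abelian if $|O|\le4$.

Suppose that $|O|\ge5$. Take $\pi,\pi'\in Q$ with $j=\pi'i\ne i$. Apply \eqref{local} to $v=v_iv_j$, where $v_i\in S_i$ and $v_j\in S_j$ are non-trivial and of different orders. The support of $\ell(v)^{-1}\pi(v)$ has at most four elements, so again it does not meet~$O$. Both components of $\pi(v)$ lie over~$O$, and $\ell(v)$ has only two components. Hence $\ell(v)=\pi(v)$, and comparing orders gives $\ell i=\pi i$ and $\ell j=\pi j$. Consequently
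\[
\pi\pi'i=\ell\pi'i=\pi'\ell i=\pi'\pi i.
\]
So the regular group induced on $O$ is abelian in this case too.

We have shown that $Q^{(1)}$ preserves each~$S_i$. By~(S), every $\pi\in Q^{(4)}$ acts on $V$ as conjugation by a unique element $s(\pi)$, and $s:Q^{(4)}\to V$ is a homomorphism. The element $s(\pi)$ is fixed by $L$ because $\pi$ commutes with~$\iota(L)$. For $\pi'\in Q$, \eqref{local} now yields
\[
s(\pi^{-1}\pi'\pi\pi'^{-1})=s(\pi)^{-1}\,\pi'(s(\pi))\in V_0.
\]
Thus $s$ maps $[Q^{(4)},Q]$ into~$V_0$. Since $Q$ fixes $V_0$ pointwise, the same formula shows that $s(N)=1$. So $N$ acts trivially on~$V$, and (H) applies.
\end{proof}

\section{From fusion categories to groups}\label{sec-cat}

In this section $\cC$ is an arbitrary fusion category, $K=\Hl(\cC)$, and $\cB=\cZ(\cC)$ is the Drinfeld centre. A tensor autoequivalence $\varphi$ of $\cC$ induces a braided autoequivalence $\cZ(\varphi)$ of~$\cB$. In this way $K$ permutes the fusion subcategories of~$\cB$.

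\subsection{A Tannakian subcategory}\label{sub-tann}

Choose $\cE\subset\cB$ maximal among the $K$-stable Tannakian subcategories. Write $\cE\simeq\Rep\Gamma$, and let $R\in\cE$ be the algebra of functions on~$\Gamma$. Up to isomorphism it is the only connected \'etale algebra in $\cE$ of dimension~$|\Gamma|$. We identify $\Gamma$ with $\Aut(R)$. We use modules over $R$ both in $\cB$ and in~$\cC$.

The $R$-modules in $\cB$ form a faithfully graded fusion category $\cG=\bigoplus_{g\in\Gamma}\cG_g$. Its trivial component $\cB_0$ is a non-degenerate braided category. There are natural braidings $W\otimes X\to X\otimes W$ for $W\in\cB_0$ and $X\in\cG$. See \cite[Sect.~4.4]{DGNO} for these facts. The free module functor lifts to a fully faithful braided functor
\begin{equation}\label{embed}
\cB\longrightarrow\cZ(\cG)
\end{equation}
by \cite[Cor.~3.30]{DMNO}. We denote by $A$ the group of classes of invertible objects of~$\cB_0$. It is a finite $\Gamma$-module.

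The $R$-modules in $\cC$ form a multifusion category $\cM$ with unit object~$R$. The group $\Gamma$ acts on it, and $X\mapsto X\otimes R$ is an equivalence from $\cC$ to the category $\cM^\Gamma$ of equivariant objects \cite[Sect.~4.2]{DGNO}. Decompose the unit of $\cM$ as $\bigoplus_{\omega\in\Omega}\mathbf 1_\omega$ with the $\mathbf 1_\omega$ simple, and set $\cM_{\omega,\omega'}=\mathbf 1_\omega\otimes\cM\otimes\mathbf 1_{\omega'}$. The $\Gamma$-invariants in $\End_\cM(R)=\Hom_\cC(\mathbf 1,R)$ are the scalars, so $\Gamma$ is transitive on~$\Omega$. Fix $o\in\Omega$, let $L\subset\Gamma$ be its stabilizer, and put $\cD=\cM_{o,o}$.

By a theorem of Schauenburg (\cite{Sc1}; see \cite[Th.~3.20]{DMNO}), the forgetful functor induces an equivalence $\cB_0\simeq\cZ(\cM)$. As the unit of $\cB_0$ is simple, $\cM$ is indecomposable. This means that all the $\cM_{\omega,\omega'}$ are non-zero. It also implies, by \cite[Th.~2.5.1]{KZ}, that $W\mapsto\mathbf 1_o\otimes W$ defines a braided equivalence
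\begin{equation}\label{centre}
\cB_0\simeq\cZ(\cD).
\end{equation}

\subsection{Lifts}

A \emph{lift} is a pair $(\varphi,u)$, where $\varphi$ represents an element of~$K$ and $u:\cZ(\varphi)(R)\to R$ is an isomorphism of algebras in~$\cB$. Since $\cE$ is $K$-stable, the uniqueness of $R$ shows that every such $\varphi$ has a lift. We identify $(\varphi,u)$ and $(\varphi',u')$ if there is a tensor isomorphism $\eta:\varphi\to\varphi'$ with $u'\eta_R=u$.

Lifts form a finite group $\Pi$ under composition. The kernel of $\Pi\to K$ consists of the lifts $(\id,\gamma)$ with $\gamma\in\Gamma$. A lift $\pi=(\varphi,u)$ acts on $\Gamma$ by
\[
\pi(\gamma)=u\circ\cZ(\varphi)(\gamma)\circ u^{-1}.
\]
By transport of structure it acts on $\cG$, $\cB_0$ and~$\cM$, hence on $A$ and~$\Omega$. It sends $\cG_g$ to $\cG_{\pi(g)}$. The lifts $(\id,\gamma)$ give the actions of $\Gamma$ considered above, and $\pi\circ(\id,\gamma)=(\id,\pi(\gamma))\circ\pi$.

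Let $\widetilde K$ be the stabilizer of $o$ in~$\Pi$. Since $\Gamma$ is transitive on~$\Omega$, the map $\widetilde K\to K$ is onto, and its kernel is the image of~$L$. The group $\widetilde K$ preserves $L$ and acts on~$\cD$, compatibly with~\eqref{centre}. It acts on $A\rtimes\Gamma$ by automorphisms, and $(\id,\ell)$ acts as conjugation by~$\ell$. Let $P$ be the image of $\widetilde K$ in $\Aut(A\rtimes\Gamma)$. We obtain a surjection
\begin{equation}\label{toP}
K\longrightarrow P/\iota(L).
\end{equation}

\subsection{Consequences of laziness}

So far we have not used that $K$ fixes the simple objects of~$\cC$. This enters through the next two statements.

\begin{lem}\label{orbits}
For every $\pi\in\Pi$ and every simple object $M$ of~$\cM$, there is $\gamma\in\Gamma$ such that $\pi(M)\cong\gamma(M)$.
\end{lem}

\begin{proof}
Choose a simple object $X$ of $\cC$ such that $M$ is a summand of $X\otimes R$. The $\Gamma$-invariants in $\End_\cM(X\otimes R)=\Hom_\cC(X,X\otimes R)$ form the algebra $\End_\cC(X)=k$. The projection onto the sum of the isotypic components of types $\gamma(M)$, $\gamma\in\Gamma$, is invariant, so it is the identity. Thus the simple summands of $X\otimes R$ form a single $\Gamma$-orbit. If $\pi=(\varphi,u)$, then $\pi(M)$ is a summand of $\varphi(X)\otimes R\cong X\otimes R$, hence lies in this orbit.
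\end{proof}

\begin{prop}\label{conditions}
The group $P$ satisfies conditions \textup{(P1)}, \textup{(P2)} and \textup{(P3)} of Section~\ref{sub-double}.
\end{prop}

\begin{proof}
Let $\pi=(\varphi,u)\in\widetilde K$.

(P1) For $X\in\cC$, the space $V(X)=\Hom_\cM(\mathbf 1_o,X\otimes R)$ is a representation of~$L$. Every representation $\rho$ of $L$ arises in this way. Indeed, $\rho$ is the fibre at $o$ of a $\Gamma$-equivariant vector bundle $(\rho_\omega)$ on~$\Omega$, and the object $\bigoplus_\omega\rho_\omega\otimes\mathbf 1_\omega$ of $\cM^\Gamma$ is of the form $X\otimes R$. Applying $\pi$ gives a linear isomorphism $V(X)\to V(\varphi(X))$ that carries the action of $\ell$ to that of~$\pi(\ell)$. Since $\varphi(X)\cong X$, we get $\rho\circ\pi\cong\rho$. So $\pi$ fixes all characters of~$L$, and therefore all conjugacy classes.

(P2) Let $g\in\Gamma$, and choose a simple object $M$ in the non-zero category $\cM_{o,go}$. Then $\pi(M)$ lies in $\cM_{o,\pi(g)o}$. The element $\gamma$ of Lemma~\ref{orbits} satisfies $\gamma o=o$ and $\gamma go=\pi(g)o$. Hence $\pi(g)\in LgL$.

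(P3) Taking $g=1$ above, we see that $\pi$ preserves every $L$-orbit in~$\Irr(\cD)$. By~\eqref{centre} there is an equivariant homomorphism from $A$ to the group of invertible objects of~$\cD$. Let $\Lambda$ be its kernel. Then $\pi$ preserves every $L$-orbit in $A/\Lambda$, and so every $L$-submodule.

The group $\Lambda$ consists of the half-braidings on the unit of~$\cD$, that is, of the tensor automorphisms of~$\id_\cD$. It is therefore the character group of the universal grading group $U$ of~$\cD$; see~\cite[Sect.~3]{GN}. The degree map $\Irr(\cD)\to U$ is surjective and equivariant. Hence $\pi$ preserves every $L$-orbit in $U$, and so every $L$-submodule of~$U/U^{(1)}$. The $L$-submodules of $\Lambda$ are the annihilators of these, so they are preserved as well.
\end{proof}

\subsection{The kernel}

Let $\widetilde K_1$ be the kernel of the action of $\widetilde K$ on $A\rtimes\Gamma$. Let $\widetilde K_0\subset\widetilde K_1$ consist of the lifts whose action on $\cB_0$ is isomorphic to the identity as a tensor functor. Both are normal in~$\widetilde K$. We denote their images in $K$ by $K_1$ and~$K_0$. Thus $K_1$ is the kernel of~\eqref{toP}.

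The proof of the next statement is an application of the extension theory of Etingof, Nikshych and Ostrik~\cite{ENO3}.

\begin{prop}\label{kernel}
The group $K_0$ is nilpotent of class at most~$3$.
\end{prop}

\begin{proof}
We first show that the image of $\widetilde K_0$ in $\Aut^\otimes(\cG)$ has class at most~$2$. It is a quotient of the group $T$ of isomorphism classes of pairs $(\Phi,\theta)$, where $\Phi$ is an autoequivalence of $\cG$ induced by an element of~$\widetilde K_0$ and $\theta:\Phi|_{\cB_0}\to\id$ is a tensor isomorphism.

Such a $\Phi$ preserves each $\cG_g$, and $\theta$ makes $\Phi|_{\cG_g}$ an autoequivalence of left $\cB_0$-module categories. By \cite[Th.~6.1]{ENO3}, each $\cG_g$ is an invertible $\cB_0$-bimodule category, and the tensor product gives equivalences
\begin{equation}\label{product}
\cG_g\boxtimes_{\cB_0}\cG_h\longrightarrow\cG_{gh}.
\end{equation}
By invertibility, $\Phi|_{\cG_g}$ is isomorphic as a module functor to $X\mapsto X\otimes a_g$ for a unique $a_g\in A$. The map $(\Phi,\theta)\mapsto(a_g)_{g\in\Gamma}$ is a homomorphism from $T$ to an abelian group.

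Let $(\Phi,\theta)$ lie in its kernel. We may assume that $\Phi$ is the identity functor with a tensor structure $J$ such that $J_{W,X}=\id$ for $W\in\cB_0$. Since $\Phi$ preserves the braidings $W\otimes X\to X\otimes W$, we also have $J_{X,W}=\id$. Omitting associators, the cocycle identity for $J$ gives
\[
J_{W\otimes X,Y}=\id_W\otimes J_{X,Y}
\quad\text{and}\quad
J_{X\otimes W,Y}=J_{X,W\otimes Y}.
\]
So $J$ defines an automorphism of~\eqref{product}, which is an equivalence between indecomposable module categories. Hence $J$ is a scalar on each $\cG_g\times\cG_h$. A tensor structure of this form commutes with every autoequivalence that preserves the components of~$\cG$. The kernel is therefore central, and $T$ has class at most~$2$.

Now let $(\varphi,u)\in\widetilde K_0$ have trivial image in $\Aut^\otimes(\cG)$. The embedding~\eqref{embed} is compatible with lifts, so $\cZ(\varphi)\cong\id$. By \cite[Th.~1.1]{ENO3}, the group of braided autoequivalences of $\cZ(\cC)$ is the group of invertible $\cC$-bimodule categories. So the regular bimodule category twisted by $\varphi$ is trivial, which means that $\varphi$ is the conjugation by an invertible object $x$ of~$\cC$. Conjugating $\varphi$ by $\psi\in K$ replaces $x$ by $\psi(x)\cong x$. Thus $\varphi$ is central in~$K$, and the proposition follows.
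\end{proof}

\section{The main theorem}\label{sec-main}

We keep the notation of Section~\ref{sec-cat}. A fusion subcategory of a braided category is \emph{characteristic} if it is stable under all braided autoequivalences. Following~\cite{DGNO}, a braided fusion category is \emph{weakly anisotropic} if it has no non-trivial characteristic Tannakian subcategory. The M\"uger centralizer of a subcategory $\cT$ is denoted by~$\cT'$.

\subsection{The category $\cB_0$}

Part~(b) of the next lemma is a variant of results of Natale~\cite{Na} and of Green and Nikshych~\cite{GrN}. They work with a maximal Tannakian subcategory, whereas $\cE$ is only maximal among the $K$-stable ones.

\begin{lem}\label{pointed}
\textup{(a)} The category $\cB_0$ is weakly anisotropic.

\textup{(b)} If $\cC$ is weakly group-theoretical, then $\cB_0$ is pointed.
\end{lem}

\begin{proof}
(a) Let $\cT\subset\cB_0$ be Tannakian and characteristic. It is stable under~$\Pi$. The objects $X\in\cB$ with $X\otimes R\in\cT$ then form a $K$-stable subcategory, equivalent to~$\cT^\Gamma$. This subcategory has a braided tensor functor to~$\cT$, so it is Tannakian. It contains $\cE$ and has dimension $|\Gamma|\dim\cT$. By maximality, $\cT$ is trivial.

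(b) The categories $\cB_0$ and $\cD$ are weakly group-theoretical. By \cite[Th.~3.10]{GN}, $\cD$ is faithfully graded by an elementary abelian $2$-group, the trivial component consisting of the objects of integer dimension. The characters of this group span a Tannakian subcategory $\cT\subset\cZ(\cD)\simeq\cB_0$. Its centralizer consists of the objects lying over the trivial component, which are the objects of integer dimension in~$\cB_0$. Hence $\cT=\cT''$ is characteristic, and it is trivial by~(a). So all objects of $\cB_0$ have integer dimension.

A symmetric fusion category has a unique maximal Tannakian subcategory, of index at most~$2$. By~(a), a characteristic symmetric subcategory of $\cB_0$ is therefore trivial or equivalent to the category of super vector spaces. This applies to $\cP\cap\cP'$, where $\cP$ is the maximal pointed subcategory of~$\cB_0$.

We claim that $\cP'$ contains no non-trivial Tannakian subcategory. A minimal one would be $\Rep S$ with $S$ simple. The group $S$ would be non-abelian, since otherwise $\Rep S\subset\cP\cap\cP'$. Two distinct minimal ones $\cT_1,\cT_2$ intersect trivially. So $X_1\otimes X_2$ is simple for all simple $X_i\in\cT_i$, and the square of the braiding acts on it by a scalar. For fixed $X_2$ these scalars define a character of the universal grading group of $\cT_1\simeq\Rep S$. That group is dual to the centre of $S$, hence trivial. Thus $\cT_1$ and $\cT_2$ centralize each other. All these minimal subcategories together would generate a characteristic symmetric subcategory of dimension greater than~$2$. This proves the claim.

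By Theorem~\ref{natale}, $\cP'$ is pointed. So $\cP'=\cP\cap\cP'$ has at most two simple objects. If $X\in\cB_0$ is simple, then $X\otimes X^*$ lies in~$\cP'$, and each invertible object occurs in it at most once. Hence $(\dim X)^2\le2$. As $\dim X$ is an integer, $X$ is invertible.
\end{proof}

\subsection{The structure of $\Hl(\cC)$}

\begin{thm}\label{main}
For every fusion category $\cC$, the normal subgroups $K_0\subset K_1$ of $K=\Hl(\cC)$ have the following properties.

\textup{(a)} The group $K/K_1$ is solvable of Fitting length at most~$10$.

\textup{(b)} The group $K_0$ is nilpotent of class at most~$3$.

\textup{(c)} The group $K_1/K_0$ is a subquotient of the group of those braided autoequivalences of the weakly anisotropic category~$\cB_0$ that fix all invertible objects.

\textup{(d)} If $\cC$ is weakly group-theoretical, then $K_1=K_0$. In this case $\Hl(\cC)$ is solvable of Fitting length at most~$11$.
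\end{thm}

\begin{proof}
(a) We have $K/K_1\cong P/\iota(L)$. Apply Propositions~\ref{conditions} and~\ref{double}.

(b) This is Proposition~\ref{kernel}.

(c) By definition $\widetilde K_1/\widetilde K_0$ embeds in the group in question, and $K_1/K_0$ is a quotient of it. Weak anisotropy is Lemma~\ref{pointed}\,(a).

(d) By Lemma~\ref{pointed}\,(b), $\cB_0$ is pointed. A braided autoequivalence of a pointed braided fusion category is determined up to isomorphism by its action on the group of simple objects \cite[Sect.~8.4]{EGNO}. So the group in~(c) is trivial, and the bound follows from (a) and~(b).
\end{proof}

\begin{coro}
Let $\cC$ be weakly group-theoretical. The action of $\Aut^\otimes(\cC)$ on $\Irr(\cC)$ has a solvable kernel of Fitting length at most~$11$. So does the action of the Brauer--Picard group of $\cC$ on $\Irr(\cZ(\cC))$. In particular, a non-trivial perfect subgroup of either group always moves some simple object.
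\end{coro}

\begin{proof}
The first kernel is $\Hl(\cC)$. By \cite[Th.~1.1]{ENO3} the second one is a subgroup of $\Hl(\cZ(\cC))$, and $\cZ(\cC)$ is weakly group-theoretical.
\end{proof}

\begin{Rem}
Suppose that $\cC$ is solvable in the sense of~\cite{ENO2}, for instance of dimension~$p^aq^b$. Then $\Gamma$ is solvable by \cite[Prop.~4.5]{ENO2}, and no non-abelian simple group appears in Section~\ref{sec-groups}. The proofs there show that $\Out_c(L)^{(2)}$ and $Q^{(1)}$ are nilpotent. We obtain $h(\Hl(\cC))\le6$ without using the classification.
\end{Rem}

\section{Hopf algebras over an arbitrary field}\label{sec-hopf}

We now let $k$ be any field of characteristic zero, with algebraic closure~$\bar k$. The lazy cohomology groups below may be infinite.

\begin{thm}\label{hopf}
Let $H$ be a finite-dimensional Hopf algebra over~$k$. Suppose that the coradical $H_0$ of $\bar H=H\otimes\bar k$ is a weakly group-theoretical Hopf subalgebra. Then $\Hl(H)$ is solvable and $h(\Hl(H))\le12$. If $H$ is semisimple, then $h(\Hl(H))\le11$.
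\end{thm}

\begin{proof}
The group $Z^2_\ell(H_0)$ is a central extension of $\Hl(H_0)$, so $h(Z^2_\ell(H_0))\le11$ by Theorem~\ref{main}. Restriction of cocycles is a homomorphism $Z^2_\ell(\bar H)\to Z^2_\ell(H_0)$. Its kernel lies in $1+I$, where $I$ is the annihilator of $H_0\otimes H_0$ in the convolution algebra $(\bar H\otimes\bar H)^*$. Since $H_0\otimes H_0$ is the coradical of $\bar H\otimes\bar H$, the ideal $I$ is the Jacobson radical, and the group $1+I$ is nilpotent. Hence $h(Z^2_\ell(\bar H))\le12$. When $H$ is semisimple we have $\bar H=H_0$, and the bound is~$11$. Finally, $\Hl(H)$ is a quotient of the subgroup $Z^2_\ell(H)$ of $Z^2_\ell(\bar H)$.
\end{proof}

Taking for $H$ the algebra of functions on a finite group, we obtain the following statement on the groups studied in~\cite{GK}.

\begin{coro}
For every finite group $G$ and every field $k$ of characteristic zero, the invariant Drinfeld twists on $k[G]$ form a solvable group, and $h(\Hl(G/k))\le11$.
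\end{coro}

\section{An example}\label{sec-ex}

The field $k$ is again algebraically closed. The non-abelian examples of~\cite{GK} come from $p$-groups, the smallest of order~$2^{15}$. The following example shows that solvability cannot be improved to nilpotency.

Let $V=\F_5^2$. The group $\SL_2(\F_5)$ has a subgroup $T\cong\SL_2(\F_3)$ of order~$24$. Put $G=V\rtimes T$, a group of order~$600$.

\begin{prop}
The group $\Hl(G)$ contains a dihedral group of order~$10$.
\end{prop}

\begin{proof}
An element of $\SL_2(\F_5)$ with eigenvalue $1$ has order $1$ or~$5$. So $T$ acts freely, and hence transitively, on the $24$ non-zero vectors. Moreover every element $(v,t)$ with $t\ne1$ is conjugate to~$(0,t)$. It follows that the automorphism $\alpha(v,t)=(2v,t)$ preserves all conjugacy classes, so it defines an element of~$\Hl(G)$. Its square is conjugation by $-1\in T$, which is trivial in~$\Hl(G)$.

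Let $c$ be a non-trivial alternating bicharacter on the dual group~$\widehat V$. It has order~$5$ and is $T$-invariant. If $e_\rho\in k[V]$ denotes the idempotent attached to $\rho\in\widehat V$, then
\[
F=\sum_{\rho,\sigma\in\widehat V}c(\rho,\sigma)\,e_\rho\otimes e_\sigma
\]
is an invariant twist on $k[G]$ with $F^5=1$. Coboundaries are symmetric, whereas $F_{21}=F^{-1}\ne F$. So the class of $F$ has order~$5$. The map $\alpha\otimes\alpha$ replaces $c$ by $c^{-1}$, because $2^2=-1$ in~$\F_5$. Thus conjugation by $\alpha$ inverts the class of~$F$, and the two classes generate a dihedral group of order~$10$.
\end{proof}

The largest Fitting length of $\Hl(\cC)$, for $\cC$ weakly group-theoretical, therefore lies between $2$ and~$11$. We have not determined it, and we do not expect $11$ to be optimal. Nor do we know whether the factor $K_1/K_0$ of Theorem~\ref{main} is solvable for every fusion category.

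\end{document}
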